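# Logarithmic asymptotics of real Hurwitz numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the leading term of the logarithm of the number of real ramified coverings of the sphere with prescribed ramification profiles of bounded size. The result is uniform in the genus, in the number of nonsimple branch points, and in their position. It follows that real and complex Hurwitz numbers with such profiles are logarithmically equivalent exactly when the genus and the number of non-real branch points are small compared with the degree. In particular, the equivalence holds for triple ramification in fixed genus, as expected by Ding, Li, Liu and Yan, and it fails in large genus.

*Keywords:* Real Hurwitz numbers; Logarithmic equivalence; Triple ramification; Large genus.

## 1. Introduction

Let $f:\Sigma\to\bar{\mathbb C}$ be a ramified covering of degree $n$ by a compact connected Riemann surface of genus $g$. The *profile* of a branch point is the list of the local degrees $k\ge2$ of $f$ over it. Each entry is called a *part* of *order* $k$, and the sum of the entries is the *size* of the profile. A *real covering* is a covering together with an antiholomorphic involution $\tau$ of $\Sigma$ such that $f\circ\tau=\bar f$.

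A *datum* $D$ of degree $n$ and genus $g\ge0$ is a finite conjugation-invariant subset of $\bar{\mathbb C}$ with a profile at each point. We require that conjugate points have equal profiles and that $\sum(k-1)=2n+2g-2$, the sum being taken over all parts. The datum is *$K$-bounded* if all its profiles have size at most $K$. We write $P$ for the number of parts at real points, and $Q$ for the number of parts at points of the upper half-plane.

The *complex Hurwitz number* $H(D)$ counts coverings with datum $D$, with weights $1/|\mathrm{Aut}|$. The *real Hurwitz number* $R(D)$ counts real coverings in the same way. Unlike $H(D)$, it depends on the order of the profiles along the real line. The two numbers are *logarithmically equivalent* along a sequence of data if $\log R/\log H\to1$.

An equivalence of this kind was proved for counts of rational curves in [IKS]. It was established for polynomials in [IZ] and for rational functions with one finite pole in [ER], under parity conditions. For coverings of fixed genus with two fixed profiles, all other branch points being simple and real, it is due to Rau [Ra], whose parity conditions were removed by Ding [Di]. Ding, Li, Liu and Yan [DLLY1, DLLY2] admit triple branch points as well, and obtain the equivalence when only simple branch points are added as the degree grows.

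Two problems remain open in these papers. In [DLLY2] the equivalence is expected, but not proved, when all the additional branch points are triple. The second problem, raised in [DLLY1], is to compare $R$ and $H$ when the genus grows. The following result solves both.

**Main Theorem.** *For every $K$ there is $n_0$ such that every $K$-bounded datum $D$ of degree $n\ge n_0$ and of any genus $g$ satisfies $R(D)>0$ and*
$$\log R(D)=(P+Q+g)\log n+O\big((n+g)\log\log n\big),$$
$$\log H(D)=(P+2Q+2g)\log n+O\big((n+g)\log\log n\big).$$
*The implied constants depend only on $K$.*

Since $P+2Q+2g$ lies between two constant multiples of $n+g$, we get
$$\frac{\log R}{\log H}=1-\frac{Q+g}{P+2Q+2g}+O\Big(\frac{\log\log n}{\log n}\Big).$$

**Corollary.** *Along a sequence of $K$-bounded data with $n\to\infty$, the real and complex Hurwitz numbers are logarithmically equivalent if and only if $Q+g=o(n)$.*

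For example, fix any finite number of profiles, and let all branch points be real and arranged in any order. If the remaining branch points are triple, that is, have profile $(3)$, then
$$\log R\sim(n+2g)\log n,\qquad \log H\sim(n+3g)\log n .$$
For fixed $g$ this is the equivalence expected in [DLLY2]. If they are simple, then
$$\log R\sim(2n+3g)\log n,\qquad \log H\sim(2n+4g)\log n .$$
As $g/n\to\infty$, the ratio of the logarithms tends to $2/3$ in the first case and to $3/4$ in the second.

In §2 we encode real coverings by closed walks on matchings. The real formula is proved in §3 and the complex one in §4. Two questions are collected in §5. Throughout, $n$ is large, and $C,c$ denote positive constants that depend only on $K$ and may change from line to line.

## 2. Real Coverings and Walks on Matchings

Descriptions of real coverings by sequences of involutions appear in [Ca, GMR]. We need a version that admits non-real branch points. It is obtained by cutting along the preimage of the real line, as is done for generic rational functions in [NSV].

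### 2.1. Walks

After a real Möbius transformation we may assume that $\infty$ is not a branch point. List the real branch points $z_1<\dots<z_r$, followed by the branch points $z_{r+1},\dots,z_\ell$ of the upper half-plane. We call them the *real* and the *upper steps*.

In §§2–3, a part means a part of one of the steps. A part $x$ of order $k$ has *weight* $\omega(x)=(k-1)/2$ if it is real, and $\omega(x)=k-1$ if it is upper. Then
$$\sum_x\omega(x)=n+g-1,\qquad \Omega:=\sum_x(\omega(x)+1)=n+g-1+P+Q. \tag{1}$$
In particular, $(n-1)/K\le\ell\le P+Q\le2(n+g)$.

We call $1,\dots,n$ *sheets* and identify an involution in $S_n$ with a partial matching of the sheets. Its fixed points are the *free* sheets. The profile of a permutation is the list of the lengths of its nontrivial cycles.

**Definition.** A *walk* consists of matchings $\sigma_0,\sigma_1,\dots,\sigma_\ell=\sigma_0$ and permutations $\pi_{r+1},\dots,\pi_\ell$ such that:

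- for $i\le r$, the product $\sigma_i\sigma_{i-1}$ has the profile of $z_i$;
- for $i>r$, the permutation $\pi_i$ has the profile of $z_i$, and $\sigma_i=\pi_i\sigma_{i-1}\pi_i^{-1}$.

Two sheets are *linked* if they lie in one orbit of the group generated by all the $\sigma_i$ and $\pi_i$. The walk is *connected* if all sheets are linked.

The symmetric difference of two matchings is a disjoint union of alternating paths and cycles. A path with $k$ vertices gives one $k$-cycle in the product of the two involutions. A cycle with $2k$ vertices gives two $k$-cycles.

### 2.2. From coverings to walks

Let $W$ be the number of connected walks, and $W_*$ the number of those in which $\sigma_0$ has a free sheet.

**Lemma 1.** $W_*/n!\le R(D)\le W/n!$.

*Proof.* Cut the upper half-plane along disjoint arcs from $\infty$ to $z_{r+1},\dots,z_\ell$, which a large semicircle from $+\infty$ to $-\infty$ meets in this order. What remains is a disc $\Delta$.

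Given a real covering, number the $n$ components of $f^{-1}(\Delta)$. Crossing the cuts permutes them, which gives the $\pi_i$. Over each of the $r+1$ intervals of $\mathbb R\setminus\{z_1,\dots,z_r\}$, the involution $\tau$ permutes their boundary arcs, which gives $\sigma_0,\dots,\sigma_r$. The monodromy at a real point $z_i$ is conjugate to $\sigma_i\sigma_{i-1}$. The condition $\sigma_\ell=\sigma_0$ expresses that $\infty$ is unramified. We thus get a connected walk.

Conversely, given a connected walk, take $n$ copies of $\Delta$ and their $n$ mirror images. Glue each family along the cuts according to the $\pi_i$. Over the $i$th interval, glue the $j$th copy to the mirror image of the $\sigma_i(j)$th copy. Let $\tau$ exchange each copy with its mirror image. This inverts the first construction.

The quotient $\Sigma/\tau$ is connected. If $\sigma_0$ has a free sheet, then $\tau$ has a fixed point, so $\Sigma$ is connected as well. Finally, each real covering has $n!/|\mathrm{Aut}|$ nonisomorphic numberings. ∎

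## 3. Real Hurwitz Numbers

The first formula of the Main Theorem splits into two inequalities.

**Theorem 1.** $\log R(D)\le(P+Q+g)\log n+C(n+g)\log\log n$.

**Theorem 2.** *For $n\ge n_0(K)$ one has $R(D)>0$ and* $\log R(D)\ge(P+Q+g)\log n-C(n+g)\log\log n$.

Theorem 1 is proved by counting walks when the genus is very large, and by counting graphs on $\Sigma/\tau$ otherwise.

For Theorem 2 we glue coverings from small pieces. Most sheets are attached, a few at a time, to about $n/\log n$ distinguished sheets. If the genus is large, it is produced on a second set of the same size. A short stretch of steps is reserved for closing the walk and making it connected.

### 3.1. Proof of Theorem 1

A *map* is a graph embedded in a closed connected surface, orientable or not, so that all faces are discs. The next estimate follows from the tree–cotree decomposition, see [Ep].

**Lemma 2.** *Up to homeomorphism, there are at most $C^EE^{\gamma}$ maps with at most $E$ edges on surfaces of Euler characteristic $\chi\ge2-\gamma$.*

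*Proof.* Choose a spanning tree, and a spanning tree of the dual graph that does not cross it. Exactly $\gamma'=2-\chi\le\min(\gamma,E)$ edges are used by neither. Together with the first tree they form a map with one face.

This map is determined by a plane tree with $2\gamma'$ marked leaves, a pairing of these leaves, and a twist or no twist for each pair. This gives at most $C^E(2\gamma')^{\gamma'}$ possibilities. The remaining edges are noncrossing chords in a polygon with at most $2E$ corners, and can be drawn in at most $C^E$ ways. ∎

*The case $g\le n\log n$.* Consider the preimage in $\Sigma$ of the real circle, the cuts and their mirror images. Erase every lift of a cut that ends at a noncritical point. Take the poles and the critical points as vertices. The resulting graph has at most $5(n+g)$ edges, and its faces are $2n$ discs.

Its image in $\Sigma/\tau$ contains the boundary of this surface. Capping the boundary circles by discs, we get a map on a surface with $\chi\ge1-g$. Decorate it as follows:

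- mark the caps, the poles, and the edges lying over the real circle;
- in each face that is not a cap, mark where and in which direction the real line starts along its boundary;
- at each vertex that is not a pole, record the corresponding step.

The markings can be chosen in at most $C^{n+g}$ ways, and the steps in at most $\ell^{P+Q}$ ways. The decorated map shows which sheets are glued over each interval and along each cut, so it determines the real covering. By Lemma 2,
$$R(D)\le C^{n+g}(n+g)^{P+Q+g}.$$
This suffices, since $\log(n+g)=\log n+O(\log\log n)$.

*The case $g>n\log n$.* There are at most $2^nn^{n/2}$ choices of $\sigma_0$. An upper part of order $k$ contributes a factor of at most $n^k=n^{\omega+1}$.

At a real step we choose the symmetric difference of $\sigma_{i-1}$ and $\sigma_i$, which has a bounded number of possible shapes. An alternating cycle with $2k$ vertices can be chosen in at most $n^k$ ways. It accounts for two parts, whose values of $\omega+1$ add up to $k+1$.

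A path with $k$ vertices that contains $j$ edges of $\sigma_{i-1}$ can be chosen in at most $n^{k-j}$ ways. It changes the number of edges of the matching by $\delta=k-1-2j$, and
$$k-j=\omega+1+\delta/2. \tag{2}$$
The numbers $\delta$ add up to zero along a closed walk. Hence $W\le C^{n+g}n^{\Omega+n/2}$, and Lemma 1 and (1) give
$$R(D)\le C^{n+g}n^{P+Q+g+n/2}.$$
This suffices, since $n^{n/2}\le e^{g}$. ∎

### 3.2. Loops, pivots and tours

We shall build walks by assigning a *move* to every part.

For an upper part of order $k$, a move is a $k$-cycle, acting on the matching by conjugation. For a real part of order $k$, a move is the *switch* of an alternating path with $k$ vertices: the edges of the path that belong to the matching are replaced by its other edges. The ends of the path must not be covered by edges of the matching outside the path.

Moves belonging to one step must have disjoint supports. The step then has the required profile.

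A *pivot* replaces an edge $oa$ of the matching by $oa'$, where $a'$ is free. The switch of a path with $2j+1$ vertices has the same effect as $j$ successive pivots.

The *type* of a part records whether it is real or upper, the profile containing it, and its position in this profile. The number $T$ of possible types depends only on $K$. A *pair* consists of two parts of the same type, which necessarily belong to different steps.

In the next lemma, *new* sheets are sheets used by no other move, and we may choose the initial matching on them. We assume that no other move touches the given sheets between the two steps of the pair.

**Lemma 3.** *Consider a pair of parts, each of weight $\omega$. Their moves can be chosen to do either of the following:*

*a) involve a given free sheet $a$ and $2\omega$ new sheets, and restore the matching;*

*b) involve given sheets $o,a,a'$ and $2\omega-1$ new sheets, and have the pivot $oa\to oa'$ as their total effect.*

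*In both cases all the sheets involved become linked.*

*Proof.* Let the parts be real, of order $k$. Match the new sheets $y_1,y_2,\dots$ by the edges $y_1y_2,\ y_3y_4,\dots$, leaving the last one free if their number is odd. For a), switch the path $a,y_1,\dots,y_{k-1}$ twice. For b), switch $a,o,y_1,\dots,y_{k-2}$ and then $a',o,y_1,\dots,y_{k-2}$.

Let the parts be upper, and leave all new sheets free. For a), use two $k$-cycles, each through $a$ and $k-1$ new sheets of its own. For b), the cycle $(a\ a'\ y_1\dots y_{k-2})$ performs the pivot. The second cycle passes through $a$, which is now free, and $k-1$ further new sheets. ∎

We call construction a) a *loop at $a$*.

A *tour* of free sheets $a_1,\dots,a_v$ uses two additional sheets $o,o'$, initially matched to each other. It consists of $v+1$ pivots, which make the partner of $o$ successively $a_1,\dots,a_v,o'$. A tour restores the matching and links all these sheets. Repetitions among the $a_i$ are allowed, provided $a_i\ne a_{i+1}$.

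The parts that are not used in pairs are handled by the following lemma. Put
$$b=\lceil n/\log n\rceil .$$

**Lemma 4.** *Let $X$ be a sequence of parts, listed step by step, that contains an even number of real parts of even order. Let $\omega(X)$ be its total weight. There is a set $S$ of sheets with a matching $\rho$ that has the following property. Starting from $\rho$, one can perform moves for $X$ on $S$ and then return to $\rho$ by $u$ pivots, so that every sheet of $S$ becomes linked to one of $v$ sheets that are free in $\rho$. This can be arranged in each of two ways:*

*a) with $u+v=O(|X|)$ and $\omega(X)+u+v=|S|$;*

*b) with $|S|=b$, $u+v\le2b$, and at least $\prod_{x\in X}(cb)^{\omega(x)+1}$ possible choices of the moves.*

*Proof.* a) We use disjoint sets of sheets, each contributing $1$ to $v$.

An upper part of order $k$ gets a cycle on $k$ free sheets and needs no pivots. A real part of odd order $k$ gets a path with $k$ vertices, and its switch is undone by $(k-1)/2$ pivots.

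Real parts of even order are taken two at a time. For orders $k$ and $k'$, take sheets $y_1,\dots,y_{k+k'}$. The first part switches the path $y_1,\dots,y_k$, which is perfectly matched in $\rho$. The second switches the path $y_{k+1},\dots,y_{k+k'}$, whose ends are free in $\rho$. To return to $\rho$, switch $y_k,\dots,y_{k+k'}$ and then $y_1,\dots,y_{k+1}$. This takes $(k+k')/2$ pivots and links the two paths.

In each case the set is linked and contains a sheet free in $\rho$. Its size exceeds the weight plus the number of pivots by $1$, as required.

b) Let $\rho$ have $\lfloor b/4\rfloor$ edges. Let the real parts of even order alternately increase and decrease the number of edges by one. All other moves preserve this number.

At each move, at least $b/5$ edges and $b/5$ free sheets are untouched by the other moves of the same step. So an upper part has at least $(cb)^k$ possible moves. A real part has at least $(cb)^{k-j}$, with $j$ as in (2). The numbers $\delta$ add up to zero, which gives the stated count.

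The final matching has as many edges as $\rho$. A missing edge $aa'$ of $\rho$ can be restored by at most two pivots, without disturbing the edges of $\rho$ already present:

- if exactly one of $a,a'$ is free, one pivot suffices;
- if neither is free, first free $a'$ by a pivot;
- if both are free, first pivot onto $a$ some edge that does not belong to $\rho$.

Once $\rho$ is restored, link each of its edges to a free sheet by a pivot and its inverse. Then $u\le b$, and we may take all free sheets as the $v$ required ones. ∎

### 3.3. Proof of Theorem 2

We first divide the steps into intervals. Consider an interval of $20Tb\cdot2^T$ steps. For each of its initial segments, record the parities of the numbers of parts of each type. Some parity vector occurs more than $20Tb$ times. Hence there is a subinterval of at least $20Tb$ steps in which every type occurs an even number of times.

Since $\ell\ge(n-1)/K$, we can choose two disjoint such subintervals $J_1$ and $J_2$, each of length $O(b)$. In each of them, pair the occurrences of every type consecutively: the first with the second, the third with the fourth, and so on. The most frequent type has at least $10b$ pairs.

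Divide the remaining steps into $O((n+g)/b)$ intervals, called *zones*, each containing at most $b$ parts. For every zone $Z$ and type $\theta$ we shall choose an integer $m_{Z,\theta}\ge0$. The first $2m_{Z,\theta}$ parts of type $\theta$ in $Z$ are called *ordinary*.

Let $X$ consist of all other parts in the zones, listed in cyclic order starting after $J_1$. The total weight in (1) is an integer, and each type occurs outside $X$ an even number of times. So $X$ contains an even number of real parts of even order.

We now assign the moves, without yet fixing the total number of sheets.

**Step 1.** Take $b$ free sheets, called *hubs*, and $4b$ free *spare* sheets. Take one more free sheet $a_\theta$ for each type $\theta$. Choose distinct hubs $h_0$ and $h_\theta$, one for each $\theta$.

**Step 2.** Perform the moves for $X$ on a separate set $S$, as in Lemma 4.

**Step 3.** In $J_1$, use the first pairs of the most frequent type as pivots, by Lemma 3b). They perform the $u$ pivots of Lemma 4. They then perform a tour of the $v$ sheets of that lemma, all hubs, and all spare sheets. In both cases considered below, this takes $u+v+5b+1\le10b$ pairs. Every other pair in $J_1$ makes a loop at $a_\theta$, where $\theta$ is its type.

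**Step 4.** In $J_2$, use the first $T+2$ pairs of the most frequent type for a tour of $h_0$ and all the $a_\theta$. Every other pair in $J_2$ makes a loop at $h_\theta$, where $\theta$ is its type.

**Step 5.** In each zone, divide the ordinary parts of each type into pairs in any way. Let these pairs make loops at hubs, using distinct hubs within the zone.

These moves do not interfere with each other. In $J_1$ and in $J_2$, pairs of one type follow one another, and pairs of different types use disjoint sheets. Within a zone, distinct pairs use disjoint sheets, none of which lies in $S$.

The matching returns to its initial state after a full cycle of steps. The two tours link the hubs, the spare sheets, $S$ and the $a_\theta$, and every other sheet is linked to one of these. The hubs are free in $\sigma_0$.

*The number of sheets.* The number of pairs used as pivots is $u+(v+5b+1)+(T+2)$. By Lemma 3 and (1), the number of new sheets is therefore
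$$n+g-1-\omega(X)-(u+v+5b+T+3).$$
There are $|S|+5b+T+4$ other sheets, including two for each tour. The total is
$$N=n+g-\big(\omega(X)+u+v-|S|\big). \tag{3}$$
We choose the numbers $m_{Z,\theta}$ so that $n\le N\le n+4b$.

If $g\le4b$, take all $m_{Z,\theta}$ as large as possible. Then $X$ has at most $T$ parts in each zone, so $|X|=O(\log n)$. We use Lemma 4a), and (3) gives $N=n+g$.

If $g>4b$, we use Lemma 4b). When all $m_{Z,\theta}$ vanish, $\omega(X)=n+g-O(b)>g$. When all are maximal, $\omega(X)=O((n+g)/b)<g-b$. Increasing one of them by $1$ lowers $\omega(X)$ by at most $2K$. So we can arrange that $g-3b\le\omega(X)\le g-b$. Since $|u+v-|S||\le b$, formula (3) gives $n\le N\le n+4b$ for every choice of the moves for $X$.

Finally, discard $N-n$ spare sheets. The tour of Step 3 visits hubs in their place, never the same hub twice in a row. We obtain a connected walk on exactly $n$ sheets, counted by $W_*$.

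*The number of walks.* Let $m=\sum m_{Z,\theta}$. Let $n_1$ be the total weight of the ordinary parts, which is the number of new sheets in Step 5. Number these sheets by $1,\dots,n_1$ in any of $n_1!$ ways. Give the hubs and the sheets of $S$ fixed numbers, and number the other sheets by any fixed rule.

In Step 5 there are at least $\prod m_{Z,\theta}!$ ways to form the pairs. There are at least $(b/2)^m$ ways to choose the hubs, since a zone contains at most $b/2$ pairs. Now $j!\ge b^je^{-b}$ for every $j\ge0$, and the product has $O((n+g)/b)$ factors. Hence the total number of these choices is at least
$$C^{-(n+g)}\,b^{\,n_1+2m}=C^{-(n+g)}\prod_{x\text{ ordinary}}b^{\,\omega(x)+1}.$$
If $g>4b$, Lemma 4b) supplies the corresponding factor for the parts of $X$.

The moves determine all the choices made. Indeed, two ordinary parts of a zone are paired exactly when their moves contain the same hub. Reading a path or a cycle from its hub recovers the numbering of its new sheets. In turn, a walk determines the moves up to permuting parts of equal order within each step, that is, up to $C^{n+g}$ possibilities.

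The parts not accounted for lie in $J_1\cup J_2$, or in $X$ when $g\le4b$. There are $O(b)$ of them. Therefore
$$W_*\ge C^{-(n+g)}\,b^{\,\Omega-O(b)}.$$
We have $\log b\ge\log n-\log\log n$, $b\log n=O(n)$ and $\Omega=O(n+g)$. Thus
$$\log W_*\ge\Omega\log n-C(n+g)\log\log n.$$
Theorem 2 now follows from Lemma 1, (1) and $n!\le n^n$. ∎

## 4. Complex Hurwitz Numbers

Recall that $n!\,H(D)$ is the number of transitive tuples in $S_n$ with product $1$ and with the profiles of $D$, listed in any fixed order. In this section we use all the branch points, including those of the lower half-plane. They carry $P+2Q$ parts, and the sum of their orders is
$$L=2n+2g-2+P+2Q.$$

**Theorem 3.** *For large $n$,* $\log H(D)=(P+2Q+2g)\log n+O((n+g)\log\log n)$.

*Proof.* We begin with the upper bound. For $g>n\log n$ it follows from $H(D)\le n^L/n!$.

For $g\le n\log n$, join $\infty$ to all branch points by disjoint cuts. Take those lifts of the cuts that end at critical points. They form a map with $L\le4(n+g)$ edges on a surface with $\chi=2-2g$. The covering is determined by this map, its orientation, its set of poles, and the values of $f$ at its $P+2Q$ other vertices. Lemma 2 gives $H(D)\le C^{n+g}(n+g)^{P+2Q+2g}$, which suffices.

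For the lower bound, let $n_0\ge K$ be as in Theorem 2. Split the list of profiles into a list $\Lambda_0$ and two equal lists $\Lambda,\Lambda$. Into $\Lambda_0$ put one copy of every profile that occurs an odd number of times. Then add pairs of equal profiles to it until $\sum_{\Lambda_0}(k-1)=2n'-2$ with $n'\ge n_0$. We have $n'=O(1)$.

Apply Theorem 2 to the profiles $\Lambda_0$ placed on the real line. It shows that there is a transitive tuple in $S_{n'}$ with these profiles and product $1$.

Put $d=n-n'+1$, so that $\sum_\Lambda(k-1)=d-1+g$. Let $A$ be the number of transitive tuples in $S_d$ with profiles $\Lambda$ and arbitrary product. By the Cauchy–Schwarz inequality, at least $A^2/d!$ ordered pairs of such tuples have equal products.

For each such pair, write down the first tuple, then the inverses of the second in reverse order, and then a fixed tuple for $\Lambda_0$ acting on $d,\dots,n$. The result is transitive and has product $1$. Hence
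$$H(D)\ge A^2/(d!\,n!). \tag{4}$$

To estimate $A$, we choose the cycles one after another. Let $O$ denote the orbit of the cycles chosen so far that contains the first cycle.

In the first $2K$ permutations, place all cycles on elements not used before, with one exception: in each permutation after the first, one cycle contains exactly one element of $O$. After this $|O|>2K$, and there are $p=n-O(1)$ other orbits. Fix a representative of each, and order the representatives in one of $p!$ ways.

Each following cycle of order $k$ consists of an element of $O$ not yet moved by the current permutation, followed by the next $k-1$ representatives. For the $j$th such cycle there are at least $j$ choices of the element of $O$. If too few representatives remain for the last such cycle, complete it with elements of $O$.

Up to that last cycle, each cycle lowers the number of orbits by $k-1$. Since $\sum_\Lambda(k-1)\ge d-1$, all representatives get used, and the tuple is transitive.

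If $q$ cycles are chosen in this way, they give at least $p!\,q!$ choices, and the sum of their orders is $p+q+O(1)$. Each remaining cycle of order $k$ can be chosen in at least $(cn)^k$ ways. A tuple arises from at most $C^{n+g}$ sequences of choices. Using $j!\ge n^je^{-n}$, we get
$$A\ge C^{-(n+g)}n^{L/2}.$$
By (4), $H(D)\ge C^{-(n+g)}n^{P+2Q+2g}$. ∎

Theorems 1–3 together prove the Main Theorem.

## 5. Final Remarks

For $g=O(n)$, the proofs give both upper bounds and the complex lower bound with error $O(n)$. The factor $\log\log n$ in Theorem 2 comes from working with sets of only $n/\log n$ sheets.

**Problem 1.** Does the Main Theorem hold with error $O(n+g)$?

Our argument uses that the number of types is bounded. In particular, it does not cover the polynomials and rational functions of [IZ, ER], which have a part of order close to $n$.

**Problem 2.** Find the logarithmic asymptotics of $R(D)$ when a bounded number of the profiles have size comparable to $n$.

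## References

[Ca] A. Cadoret, *Counting real Galois covers of the projective line*, Pacific J. Math. **219** (2005), 53–81.

[Di] Y. Ding, *On the lower bounds for real double Hurwitz numbers*, arXiv:2010.00899.

[DLLY1] Y. Ding, K. Li, H. Liu and D. Yan, *The uniform asymptotics for real double Hurwitz numbers with triple ramification I: the tropical correspondence*, arXiv:2303.03671.

[DLLY2] Y. Ding, K. Li, H. Liu and D. Yan, *The uniform asymptotics for real double Hurwitz numbers with triple ramification II: lower bounds and asymptotics*, arXiv:2602.04191.

[Ep] D. Eppstein, *Dynamic generators of topologically embedded graphs*, Proc. 14th ACM–SIAM Symposium on Discrete Algorithms (2003), 599–608.

[ER] B. El Hilany and J. Rau, *Signed counts of real simple rational functions*, arXiv:1712.05639.

[GMR] M. Guay-Paquet, H. Markwig and J. Rau, *The combinatorics of real double Hurwitz numbers with real positive branch points*, Int. Math. Res. Not. (2016), 258–293.

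[IKS] I. Itenberg, V. Kharlamov and E. Shustin, *Logarithmic equivalence of Welschinger and Gromov–Witten invariants*, Russian Math. Surveys **59** (2004), 1093–1116.

[IZ] I. Itenberg and D. Zvonkine, *Hurwitz numbers for real polynomials*, Comment. Math. Helv. **93** (2018), 441–474.

[NSV] S. Natanzon, B. Shapiro and A. Vainshtein, *Topological classification of generic real rational functions*, J. Knot Theory Ramifications **11** (2002), 1063–1075.

[Ra] J. Rau, *Lower bounds and asymptotics of real double Hurwitz numbers*, Math. Ann. **375** (2019), 895–915.
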